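\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\Br}{{\rm Br}}
\newcommand{\CDD}{{\rm CDD}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title[Distinguished matrices, variance and Bessel's inequality]
{A short proof of the variance criterion\\ for distinguished matrices of\\ simple and simple elliptic singularities}
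\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Balnojan and Hertling determined the unipotent upper triangular integral matrices with connected diagram and positive semidefinite symmetrization whose spectral numbers satisfy Hertling's variance inequality. Apart from one further orbit, these are the distinguished matrices of the simple and the simple elliptic singularities. This paper gives a short proof. An elementary descent lemma controls the braid group action, and Bessel's inequality reduces the semidefinite cases to the definite ones. No classification of subroot lattices or of conjugacy classes in Weyl groups is needed, and no theory of elliptic root systems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\noindent
Since the work of Brieskorn and Gabrielov around 1970, the vanishing cycles of an isolated hypersurface singularity have been recorded in Coxeter-Dynkin diagrams, see the survey \cite{Eb20}. Many such diagrams have been computed. It is much harder to decide whether a given diagram belongs to a singularity.

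Let $T_n(\Z)$ be the set of upper triangular integral $n\times n$ matrices with diagonal entries $1$. The diagram $\CDD(S)$ of $S\in T_n(\Z)$ has the vertices $1,\dots,n$ and an edge of weight $S_{ij}$ for each pair $i<j$ with $S_{ij}\neq0$. Braids and sign changes generate a group $\Br_n\ltimes\{\pm1\}^n$ which acts on $T_n(\Z)$, as recalled in section \ref{s2}. A singularity with Milnor number $n$ determines one orbit, whose elements are its {\it distinguished matrices}. Balnojan and Hertling \cite{BaH26} asked how to recognize these orbits, and they gave an answer when $S+S^t$ is positive semidefinite.

For such an $S$ there are unique numbers $-\frac12\leq\alpha_1\leq\dots\leq\alpha_n\leq\frac12$ with $\alpha_j+\alpha_{n+1-j}=0$ such that the $e^{-2\pi i\alpha_j}$ are the eigenvalues of $S^{-1}S^t$. They form the {\it spectrum} $\Sp(S)$. The {\it variance inequality} reads
\begin{equation}\label{1.1}
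\Var(\Sp(S)):=\frac1n\sum_{j=1}^n\alpha_j^2\ \leq\ \frac{\alpha_n-\alpha_1}{12}.
\end{equation}
Hertling \cite{He02} had conjectured the same inequality for the spectrum of any singularity. A recent preprint \cite{BKL26} gives a counterexample, which lies outside the semidefinite range. Our purpose is a new proof of the main result of \cite{BaH26}, which is Theorem 1.5 there.

\begin{theorem}[Balnojan and Hertling]\label{t1.1}
Let $S\in T_n(\Z)$ have a connected diagram.

(a) (Theorem \ref{t5.2}) If $S+S^t$ is positive definite, then \eqref{1.1} holds exactly when $S$ is a distinguished matrix of an ADE-singularity.

(b) (Theorem \ref{t6.1}) If $S+S^t$ is positive semidefinite and degenerate, then \eqref{1.1} holds exactly when $S$ lies in one of four orbits. Three of them consist of the distinguished matrices of the simple elliptic singularities $\wt E_6,\wt E_7,\wt E_8$, and there $\tr(S^{-1}S^t)=1$. The fourth is the orbit $\wt D_4\subset T_6(\Z)$ of Definition \ref{t3.3}, and there $\tr(S^{-1}S^t)=2$.
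\end{theorem}

The only earlier proof known to us is the one in \cite{BaH26}. For (a), it computes the variance for each quasi-Coxeter class in Carter's classification \cite{Ca72}. For (b), it runs through Dynkin's lists of subroot lattices \cite{Dy57}, using the results of \cite{BaH19} on nonreduced presentations. The surviving cases are then identified by means of theorems on the braid group action from \cite{De74}, \cite{Vo85}, \cite{LR16}, \cite{Kl87} and \cite{BWY18}, among others.

None of these results is assumed here. We write $S+S^t$ as the Gram matrix of a tuple of roots in a Euclidean space, and we express the variance by an additive invariant $\delta$ of the characteristic polynomial. The proof then has three steps.

First, the braid group moves any tuple of roots to one which consists of linearly independent roots followed by pairs $(\gamma_j,\gamma_j)$, $j=1,\dots,k$. This is a theorem of Lewis and Reiner \cite{LR16}. We derive it, together with the transitivity theorem of Deligne and Voigt, from one short lemma.

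Second, an independent connected tuple of length $n$ has $\delta\leq n/h$, where $h$ is the Coxeter number of its root lattice. With an observation of Kostant this gives (a).

Third, $n/h$ is also a lower bound for the squared length of a nonzero vector in the dual lattice. We apply this to the projections $\pi_i\gamma_j$ of the doubled roots to the components of the independent part, and get
\[
\sum_i\delta_i\ \leq\ \sum_i\frac{n_i}{h_i}\ \leq\ \sum_{i,j}|\pi_i\gamma_j|^2\ \leq\ 2k.
\]
In the degenerate cases \eqref{1.1} turns out to be the opposite inequality $\sum_i\delta_i\geq2k$. So it forces equality throughout, and the four diagrams can be read off. This chain of inequalities is the main new point.

Section \ref{s2} introduces tuples of roots and the invariant $\delta$. Section \ref{s3} lists what is taken from the literature: textbook facts on the ADE root lattices, and one distinguished matrix for each of the singularities in the theorem. Sections \ref{s4}, \ref{s5} and \ref{s6} carry out the three steps.

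\section{Root tuples and their spectra}\label{s2}

This section translates from matrices to Euclidean geometry and rewrites the variance inequality. From now on $S+S^t$ is always positive semidefinite.

We first recall the group action. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. The $j$-th elementary braid replaces $(e_j,e_{j+1})$ by $(e_{j+1}-S_{j,j+1}e_j,\,e_j)$, and the $j$-th sign change replaces $e_j$ by $-e_j$. If $C$ is the matrix of this base change, $S$ is sent to $C^tSC\in T_n(\Z)$. So the polynomial
\[
g_S(t):=\det(tS+S^t),
\]
which is the characteristic polynomial of $-S^{-1}S^t$, is constant on orbits.

\begin{definition}\label{t2.1}
(a) A {\it root} in a Euclidean space is a vector $\beta$ with $(\beta,\beta)=2$. Its reflection is $s_\beta(x)=x-(\beta,x)\beta$. A {\it root tuple} is a tuple $\ul v=(v_1,\dots,v_n)$ of roots with all $(v_i,v_j)\in\Z$. Its {\it matrix} is the $S\in T_n(\Z)$ with $S+S^t=((v_i,v_j))$. Its {\it span}, {\it lattice} and {\it product} are
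\[
V=\sum_i\R v_i,\qquad Q=\sum_i\Z v_i,\qquad c=s_{v_1}\cdots s_{v_n}.
\]
It is {\it independent} if its entries are linearly independent, and {\it connected} if $\CDD(S)$ is connected.

(b) Two root tuples are {\it equivalent} ($\sim$) if one arises from the other by sign changes of entries and by the mutually inverse moves
\begin{equation}\label{2.1}
(\beta,\gamma)\mapsto(\gamma,s_\gamma\beta),\qquad(\beta,\gamma)\mapsto(s_\beta\gamma,\beta)
\end{equation}
on neighbouring entries.
\end{definition}

\begin{remarks}\label{t2.2}
(i) Each $S$ is the matrix of a root tuple: equip $\R^n$ with the form $S+S^t$, divide by the radical, and take the images of $e_1,\dots,e_n$. The tuple is independent if and only if $S+S^t$ is positive definite. The matrices of the equivalent tuples make up the orbit of $S$.

(ii) Equivalent tuples have the same span, lattice and product. The moves \eqref{2.1} just exchange orthogonal neighbours. Hence a splitting of a tuple into two mutually orthogonal parts survives each move, and connectedness is invariant too.

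(iii) The roots in $Q$ form a simply laced root system. Its Weyl group $W$ is finite and contains $c$. If $\ul v$ is connected, all $v_i$ lie in one irreducible component, so the root system is irreducible.

(iv) On $\R^n$ with the form $S+S^t$, the product $s_{e_1}\cdots s_{e_n}$ has the matrix $-S^{-1}S^t$ \cite[Ch.~V, \S6, Exercice 3]{Bo68}. It is the identity on the radical and induces $c$ on the quotient. Therefore
\begin{equation}\label{2.2}
g_S(t)=(t-1)^{n-\dim V}\det(t-c|_V),\qquad g_S(1)=\det(S+S^t).
\end{equation}
In particular, the product of an independent tuple fixes no nonzero vector of its span.

(v) By (iii) and (iv), the eigenvalues of $S^{-1}S^t$ are roots of unity. As this matrix is real with determinant $1$, the eigenvalue $-1$ has even multiplicity. So $\Sp(S)$ is well defined.
\end{remarks}

\begin{definition}\label{t2.3}
For $g=\prod_j(t-e^{-2\pi i\theta_j})$ with $\theta_j\in[0,1]$ put
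\[
\delta(g):=\sum_j\bigl(6\theta_j(1-\theta_j)-1\bigr).
\]
It does not matter whether a zero $1$ is represented by $\theta_j=0$ or by $\theta_j=1$. Put $\delta(S):=\delta(g_S)$, and let $\theta(S)$ be the least $\theta\geq0$ with $g_S(e^{-2\pi i\theta})=0$.
\end{definition}

\begin{lemma}\label{t2.4}
(a) The inequality \eqref{1.1} is equivalent to $\delta(S)\geq n\,\theta(S)$.

(b) One has $\delta(g_1g_2)=\delta(g_1)+\delta(g_2)$ and, with $\Phi_m$ the $m$-th cyclotomic polynomial,
\[
\delta(t^m-1)=-\frac1m,\qquad\delta(t^m+1)=\frac1{2m},\qquad
\delta(\Phi_m)=-\frac1m\prod_{p\mid m,\ p\text{ prime}}(1-p).
\]
\end{lemma}

\begin{pf}
(a) For $g_S$ we can take $\theta_j=\alpha_j+\frac12$. Then $\delta(S)=\frac n2-6\sum_j\alpha_j^2$ and $\alpha_n-\alpha_1=1-2\theta(S)$. Thus
\begin{equation}\label{2.3}
\Var(\Sp(S))-\frac{\alpha_n-\alpha_1}{12}=\frac{n\,\theta(S)-\delta(S)}{6n}.
\end{equation}

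(b) Additivity is clear. The first value follows from $6\sum_{j=0}^{m-1}j(m-j)=m^3-m$. The other two follow from $t^m+1=(t^{2m}-1)/(t^m-1)$ and from $\Phi_m=\prod_{d\mid m}(t^{m/d}-1)^{\mu(d)}$, where $\mu$ is the M\"obius function.
\end{pf}

Up to normalization, the additivity and the first two values are also the means of computation in \cite[Lemma 6.4]{BaH26}.

\section{Review of classical facts on root lattices and singularities}\label{s3}

Let $Q$ be an irreducible simply laced root lattice of rank $n$, with span $V$, Weyl group $W$ and dual lattice $Q^*=\{\lambda\in V\,|\,(\lambda,Q)\subset\Z\}$. A {\it Coxeter element} is the product of a system of simple roots, taken in any order. The Coxeter elements form one conjugacy class of $W$, and their order $h$ is the {\it Coxeter number}. The following data can be found in \cite[Ch.~4, \S\S6--8]{CS99}.
\[
\renewcommand{\arraystretch}{1.3}
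\begin{array}{l|c|c|c|c|c}
Q&A_n&D_n\ (n\geq4)&E_6&E_7&E_8\\ \hline
h&n+1&2n-2&12&18&30\\
\det Q&n+1&4&3&2&1\\
\min\{|\lambda|^2\,|\,0\neq\lambda\in Q^*\}&\frac n{n+1}&1&\frac43&\frac32&2
\end{array}
\]
For $D_n$, the group $W$ consists of signed permutations of $n$ coordinates. The standard model of $A_n$ is $\{x\in\Z^{n+1}\,|\,\sum_jx_j=0\}$. There $W$ is the group of permutations of the coordinates, and the shortest nonzero vectors of $Q^*$ are the orthogonal projections to $V$ of the vectors $\pm e_j$.

\begin{lemma}\label{t3.1}
Each $\lambda\in Q^*\setminus\{0\}$ satisfies $|\lambda|^2\geq n/h$. If equality holds, $Q$ can be identified with the standard model of $A_n$ in such a way that $(\lambda,x)=-x_1$ for all $x\in Q$.
\end{lemma}

\begin{pf}
In the types $D$ and $E$ one has $n/h<1\leq|\lambda|^2$. In type $A$, $n/h$ is the minimum in the table. A permutation of the coordinates, composed if necessary with $-{\rm id}$, maps any shortest vector to the projection of $-e_1$.
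\end{pf}

The next lemma goes back to Kostant \cite{Ko59}, see also Springer \cite{Sp74}. We include the well-known argument. It uses two textbook facts \cite[Ch.~V, \S\S5--6]{Bo68}, \cite[Ch.~3]{Hu90}. The $W$-invariant polynomials on $V\otimes\C$, which separate the $W$-orbits, are generated by homogeneous polynomials $f_1,\dots,f_n$ of degrees $d_1\leq\dots\leq d_{n-1}<d_n=h$. And a Coxeter element $c_0$ has an eigenvector $z_0$ with eigenvalue $e^{2\pi i/h}$ whose stabilizer in $W$ is trivial.

\begin{lemma}\label{t3.2}
Each eigenvalue of an element $w\in W$ has order at most $h$. The number $e^{2\pi i/h}$ is an eigenvalue of $w$ if and only if $w$ is a Coxeter element.
\end{lemma}

\begin{pf}
Let $wz=\zeta z$ with $z\neq0$. Then $f_j(z)=\zeta^{d_j}f_j(z)$ for all $j$. Some $f_j(z)$ is nonzero, so the order of $\zeta$ divides some $d_j\leq h$. If $\zeta=e^{2\pi i/h}$, then only $f_n(z)$ is nonzero, and the same holds for $z_0$. After rescaling $z$, all invariants agree on $z$ and $z_0$, so $z=uz_0$ with $u\in W$. Now $c_0^{-1}u^{-1}wu$ fixes $z_0$, and hence $w=uc_0u^{-1}$. The converse is part of the second fact above.
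\end{pf}

\begin{definition}\label{t3.3}
Let $p_1,\dots,p_r\geq2$ be integers and $n=2+\sum_i(p_i-1)$. Cut $1,\dots,n-2$ into consecutive intervals of lengths $p_1-1,\dots,p_r-1$, called {\it arms}. The matrix $S(p_1,\dots,p_r)\in T_n(\Z)$ has the following nonzero entries above the diagonal:
\begin{align*}
S_{j,j+1}&=-1&&\text{if $j$ and $j+1$ lie in the same arm},\\
S_{j,n-1}=S_{j,n}&=-1&&\text{if $j$ is the first element of an arm},\\
S_{n-1,n}&=2.
\end{align*}
The orbit of $S(2,2,2,2)$ is called $\wt D_4$.
\end{definition}

The matrices $S(2,2,2,2)$, $S(3,3,3)$, $S(4,4,2)$ and $S(6,3,2)$ have exactly the four numbered diagrams of \cite[Theorem 4.6]{BaH26}. So $\wt D_4$ has the same meaning as in that paper. Singularities enter our proof only through the following classical computations.

\begin{theorem}[{\cite{Ga73}, \cite{Ga74}, see also \cite{AGV88}, \cite{Eb20}}]\label{t3.4}
(a) An ADE-singularity has a distinguished matrix which is the matrix of an ordered system of simple roots of the same type.

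(b) The simple elliptic singularities of the types $\wt E_6$, $\wt E_7$ and $\wt E_8$ have the distinguished matrices $S(3,3,3)$, $S(4,4,2)$ and $S(6,3,2)$, respectively.
\end{theorem}

\section{A descent lemma for the braid group action}\label{s4}

Everything that we need about orbits comes from Lemma \ref{t4.1}. The idea is to view a linear combination of the roots as the path through its partial sums, and to use the moves \eqref{2.1} to pull this path towards the origin.

\begin{lemma}\label{t4.1}
Let $\ul v$ be a root tuple such that no equivalent tuple has two equal neighbouring entries. Then $\ul v$ is independent, and each root in its lattice is the last entry of some equivalent tuple.
\end{lemma}

\begin{pf}
Let $x$ be an integral linear combination of $v_1,\dots,v_n$ whose coefficients are not all zero. Consider all expressions $x=\sum_ix_iw_i$ with $\ul w\sim\ul v$ and $(x_1,\dots,x_n)\in\Z^n\setminus\{0\}$, together with their partial sums $y_j=\sum_{i\leq j}x_iw_i$ for $0\leq j\leq n$. Choose one for which the nonnegative integer $\sum_j|y_j|^2$ is minimal. We claim that no $j\in\{1,\dots,n-1\}$ satisfies
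\begin{equation}\label{4.1}
|y_{j-1}|<|y_j|\geq|y_{j+1}|.
\end{equation}

Suppose that $j$ does. Write $y=y_j$, $\beta=w_j$, $\gamma=w_{j+1}$ and $\varepsilon=(\beta,\gamma)$. Then $y_{j-1}=y+a\beta$ and $y_{j+1}=y+b\gamma$ with integers $a\neq0$ and $b$. With $p=(y,\beta)+a$ and $q=(y,\gamma)+b$ we have
\[
2ap=|y_{j-1}|^2-|y|^2<0,\qquad 2bq=|y_{j+1}|^2-|y|^2\leq0.
\]
So $N:=-(ap+bq)$ is positive. The two moves \eqref{2.1} replace the entries $\beta,\gamma$ by $\gamma,\beta-\varepsilon\gamma$ and by $\gamma-\varepsilon\beta,\beta$. Accordingly we rewrite the two terms $-a\beta+b\gamma$ of our expression as
\[
(b-\varepsilon a)\gamma-a(\beta-\varepsilon\gamma)\qquad\text{and as}\qquad b(\gamma-\varepsilon\beta)-(a-\varepsilon b)\beta.
\]
In either case the two new coefficients are not both zero, and $y$ is the only partial sum that can change. It becomes $y'=y+a\beta+(b-\varepsilon a)\gamma$ in the first case and $y''=y+(a-\varepsilon b)\beta+b\gamma$ in the second. Expanding gives
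\[
|y'|^2-|y|^2=2(-N-\varepsilon aq),\qquad|y''|^2-|y|^2=2(-N-\varepsilon bp).
\]
By minimality, $-\varepsilon aq\geq N$ and $-\varepsilon bp\geq N$. Multiplying these inequalities, we find
\[
N^2\leq\varepsilon^2(ap)(bq)\leq\varepsilon^2N^2/4.
\]
So $|\varepsilon|\geq2$, which means $\gamma=\pm\beta$. After a sign change this contradicts the hypothesis. The claim is proved.

Now let $j$ be the first index with $x_j\neq0$. Then $y_{j-1}=0$, and as \eqref{4.1} never holds,
\[
2\leq2x_j^2=|y_j|^2<|y_{j+1}|^2<\dots<|y_n|^2=|x|^2.
\]
Thus $x\neq0$, and $v_1,\dots,v_n$ satisfy no nontrivial integral relation. Their Gram matrix is integral, so they are linearly independent over $\R$. If $x$ is a root, the last display forces $j=n$ and $x=\pm w_n$.
\end{pf}

\begin{corollary}\label{t4.2}
(a) Each root tuple is equivalent to a tuple
\[
(\beta_1,\dots,\beta_l,\gamma_1,\gamma_1,\dots,\gamma_k,\gamma_k)
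\]
with $l,k\geq0$ and with $\beta_1,\dots,\beta_l$ linearly independent.

(b) Two independent root tuples with the same lattice and the same product are equivalent.
\end{corollary}

\begin{pf}
Both parts are proved by induction on the length $n$.

(a) By Lemma \ref{t4.1}, a dependent tuple is equivalent to one with two equal neighbours. Because of $(\gamma,\gamma,\beta)\sim(\gamma,s_\gamma\beta,\gamma)\sim(\beta,\gamma,\gamma)$, this pair can be moved to the end. Apply the induction hypothesis to the first $n-2$ entries.

(b) Let $\ul v$ and $\ul w$ be the tuples and $Q$ their lattice. All tuples equivalent to $\ul v$ are independent, so Lemma \ref{t4.1} applies, and we may assume $v_n=w_n$. Then $(v_1,\dots,v_{n-1})$ and $(w_1,\dots,w_{n-1})$ have the same product. By Remark \ref{t2.2} (iv), each of them spans the orthogonal complement $V'$ of the fixed space of this product. Each of them is part of a $\Z$-basis of $Q$, so each has the lattice $Q\cap V'$. The induction hypothesis applies.
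\end{pf}

\begin{remarks}\label{t4.3}
(i) Corollary \ref{t4.2} is known. Part (a) is the simply laced case of \cite[Corollary 1.4]{LR16}, whose proof involves computer calculations. Part (b) is due to Deligne \cite{De74} for Coxeter elements and to Voigt \cite{Vo85} in general. The induction in (b) is the usual one, compare \cite[Proposition 1.6.1]{Be03}. Wegener and Yahiatene \cite{WY23} proved both parts uniformly and in greater generality, using Dyer's theory of reflection subgroups.

(ii) The proof of Lemma \ref{t4.1} combines two earlier ideas. Lewis and Reiner carry a linear relation along the moves and decrease a weight attached to it. In \cite{BDSW14} and \cite{WY23} the moves are used to remove the peaks of a path in the Bruhat graph. Here the path lies in the root lattice, and the Euclidean norm takes the place of the Coxeter length.
\end{remarks}

\section{The positive definite cases}\label{s5}

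In this section $S\in T_n(\Z)$ is the matrix of an independent connected root tuple with lattice $Q$ and product $c$, and $h$ is the Coxeter number of $Q$. By \eqref{2.2}, $g_S$ is the characteristic polynomial of $c|_V$, and $g_S(1)=\det Q$. This one value suffices to bound $\delta(S)$.

\begin{lemma}\label{t5.1}
One has $\delta(S)\leq n/h$, with equality if $c$ is a Coxeter element. In type $A_n$, the element $c$ is always a cycle of length $n+1$, and equality holds.
\end{lemma}

\begin{pf}
We use Lemma \ref{t2.4} (b). For the statement on equality, note that $\Phi_h$ divides $g_S$ if $c$ is a Coxeter element.

{\it Type $A_n$.} The permutation $c$ fixes no nonzero vector of $V$, so it has only one cycle. Hence $g_S=(t^{n+1}-1)/(t-1)$ and $\delta(S)=1-\frac1{n+1}=\frac nh$.

{\it Type $D_n$.} The characteristic polynomial of a signed permutation is a product of factors $t^a\pm1$. From $g_S(1)=4$ we get $g_S=(t^a+1)(t^b+1)$ with $a,b\geq1$ and $a+b=n$. Hence $\delta(S)=\frac n{2ab}\leq\frac n{2(n-1)}=\frac nh$. If $\Phi_h$ divides $g_S$, then $\{a,b\}=\{1,n-1\}$, and equality holds.

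{\it Type $E_n$.} The polynomial $g_S$ is a product of polynomials $\Phi_m$ with $m\geq2$. The value $\Phi_m(1)$ is $p$ if $m$ is a power of a prime $p$, and $1$ otherwise. The $\Phi_m$ of the second kind with degree at most $8$ are these:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cc|cc|cccc}
m&6&10&12&14&18&15&20&24&30\\ \hline
\deg\Phi_m&2&4&4&6&6&8&8&8&8\\
\delta(\Phi_m)&-\frac13&-\frac25&-\frac16&-\frac37&-\frac19&-\frac8{15}&-\frac15&-\frac1{12}&\frac4{15}
\end{array}
\]
For $E_8$ we have $g_S(1)=1$. So all factors are in this list, and $\delta(S)\leq\frac4{15}=\frac8{30}$.

For $E_7$ we have $g_S(1)=2$, and the degree is odd. So $g_S$ is $\Phi_2$ times listed factors of total degree $6$, and $\delta(S)\leq\frac12-\frac19=\frac7{18}$.

For $E_6$ we have $g_S(1)=3$. Either $g_S=\Phi_9$ and $\delta(S)=\frac29<\frac6{12}$, or $g_S$ is $\Phi_3$ times listed factors of total degree $4$, and $\delta(S)\leq\frac23-\frac16=\frac6{12}$.

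If $\Phi_h$ divides $g_S$, then $g_S$ is $\Phi_{30}$, $\Phi_2\Phi_{18}$ or $\Phi_3\Phi_{12}$, respectively, and equality holds.
\end{pf}

\begin{theorem}\label{t5.2}
Let $S+S^t$ be positive definite and $\CDD(S)$ connected. The following are equivalent.

(i) The variance inequality \eqref{1.1} holds.

(ii) The product $c$ is a Coxeter element.

(iii) $S$ is a distinguished matrix of an ADE-singularity.
\end{theorem}

\begin{pf}
As $g_S(1)\neq0$, the number $\theta(S)$ is positive. By Lemma \ref{t3.2} it is at least $1/h$, with equality exactly for Coxeter elements. Together with Lemma \ref{t5.1} this gives
\begin{equation}\label{5.1}
\delta(S)\leq\frac nh\leq n\,\theta(S),
\end{equation}
and the two ends are equal if and only if $c$ is a Coxeter element. By Lemma \ref{t2.4} (a), (i) and (ii) are equivalent.

Assume (ii). By Theorem \ref{t3.4} (a), $Q$ has an ordered system $\ul w$ of simple roots whose matrix is a distinguished matrix of the singularity of the same type. The product of $\ul w$ is conjugate to $c$. After applying an element of $W$ to $\ul w$, which does not change its matrix, the product equals $c$. Now Corollary \ref{t4.2} (b) yields (iii).

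Assume (iii). By Theorem \ref{t3.4} (a), the root tuple of $S$ is equivalent to a system of simple roots. Equivalent tuples have the same product, so (ii) holds.
\end{pf}

\begin{remark}\label{t5.3}
The trace criterion \cite[Theorem 1.3]{BaH26} follows as well. The number $\tr(S^{-1}S^t)$ is the coefficient of $t^{n-1}$ in $g_S$, and a factor $\Phi_m$ contributes $-\mu(m)$ to it. Among the polynomials in the proof of Lemma \ref{t5.1}, this coefficient is $1$ exactly for those which are divisible by $\Phi_h$. So (i)--(iii) are also equivalent to $\tr(S^{-1}S^t)=1$.
\end{remark}

\section{The positive semidefinite cases}\label{s6}

The number $n/h$ has appeared twice, as an upper bound in Lemma \ref{t5.1} and as a lower bound in Lemma \ref{t3.1}. Joining the two bounds proves part (b) of Theorem \ref{t1.1}.

\begin{theorem}\label{t6.1}
Let $S+S^t$ be positive semidefinite and degenerate, and let $\CDD(S)$ be connected. Then \eqref{1.1} holds if and only if $S$ lies in the orbit of one of the matrices
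\begin{equation}\label{6.1}
S(2,2,2,2),\qquad S(3,3,3),\qquad S(4,4,2),\qquad S(6,3,2).
\end{equation}
The first orbit is $\wt D_4$ and has $\tr(S^{-1}S^t)=2$. The other three consist of the distinguished matrices of $\wt E_6$, $\wt E_7$ and $\wt E_8$ and have $\tr(S^{-1}S^t)=1$.
\end{theorem}

\begin{pf}
Here $g_S(1)=0$, so $\theta(S)=0$. By Lemma \ref{t2.4} (a), \eqref{1.1} means $\delta(S)\geq0$.

\smallskip
{\it Step 1: The opposite inequality.}
By Corollary \ref{t4.2} (a), we may assume that $S$ is the matrix of a connected root tuple
\[
(\beta_1,\dots,\beta_l,\gamma_1,\gamma_1,\dots,\gamma_k,\gamma_k)
\]
with $\beta_1,\dots,\beta_l$ independent. Degeneracy gives $k\geq1$. By exchanging orthogonal neighbours, we sort $(\beta_1,\dots,\beta_l)$ into $r\geq0$ consecutive blocks which are connected and mutually orthogonal. Let the $i$-th block have the matrix $S_i$, the length $n_i$ and the lattice $Q_i$ with Coxeter number $h_i$. Let $\pi_i$ be the orthogonal projection to its span.

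The pairs cancel in the product $c$. So \eqref{2.2} and Lemma \ref{t2.4} (b) give
\begin{equation}\label{6.2}
g_S=(t-1)^{2k}\prod_{i=1}^rg_{S_i},\qquad\delta(S)=\sum_{i=1}^r\delta(S_i)-2k.
\end{equation}
The inner products of $\gamma_j$ with $Q_i$ are integers, so $\pi_i\gamma_j\in Q_i^*$. As the tuple is connected, for each $i$ there is a $j$ with $\pi_i\gamma_j\neq0$. Lemma \ref{t5.1}, Lemma \ref{t3.1} and Bessel's inequality, in this order, show
\begin{equation}\label{6.3}
\sum_{i=1}^r\delta(S_i)\ \leq\ \sum_{i=1}^r\frac{n_i}{h_i}\ \leq\ \sum_{i=1}^r\sum_{j=1}^k|\pi_i\gamma_j|^2\ \leq\ \sum_{j=1}^k|\gamma_j|^2=2k.
\end{equation}
Thus $\delta(S)\leq0$, and \eqref{1.1} holds if and only if all three inequalities in \eqref{6.3} are equalities.

\smallskip
{\it Step 2: The case of equality.}
Suppose that \eqref{1.1} holds. By equality in the middle of \eqref{6.3}, for each $i$ exactly one $j$ has $\pi_i\gamma_j\neq0$, and then $|\pi_i\gamma_j|^2=n_i/h_i$. By equality on the right, $\gamma_j=\sum_i\pi_i\gamma_j$ for each $j$. So each block is attached to only one $\gamma_j$, and $\gamma_1,\dots,\gamma_k$ are mutually orthogonal. Connectedness forces $k=1$. Write $\gamma=\gamma_1$ and $p_i=n_i+1$.

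By Lemma \ref{t3.1}, we can identify $Q_i$ with the standard model of $A_{p_i-1}$ so that $(\gamma,x)=-x_1$ for $x\in Q_i$. The product of the $i$-th block is a cycle of length $p_i$ by Lemma \ref{t5.1}. After renumbering the coordinates $2,\dots,p_i$, it is the cycle $(1\,2\,\dots\,p_i)$. This is also the product of the $\Z$-basis
\begin{equation}\label{6.4}
(e_1-e_2,\ e_2-e_3,\ \dots,\ e_{p_i-1}-e_{p_i})
\end{equation}
of $Q_i$. By Corollary \ref{t4.2} (b), we may replace the block by \eqref{6.4}. The inner product of $\gamma$ with the first entry of \eqref{6.4} is $-1$, and with the other entries it is $0$. Once this is done for all blocks, the matrix of the whole tuple is $S(p_1,\dots,p_r)$.

The blocks can be permuted, so we may assume $p_1\geq\dots\geq p_r$. Equality in \eqref{6.3} says
\begin{equation}\label{6.5}
\sum_{i=1}^r\Bigl(1-\frac1{p_i}\Bigr)=2.
\end{equation}
Each summand lies in $[\frac12,1)$. So either $r=4$ and all $p_i$ are $2$, or $r=3$ and $\sum_i1/p_i=1$. The latter equation has the solutions $(3,3,3)$, $(4,4,2)$ and $(6,3,2)$. We have arrived at the list \eqref{6.1}.

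\smallskip
{\it Step 3: The four matrices.}
Conversely, let $p_1,\dots,p_r$ satisfy \eqref{6.5}. Form the orthogonal sum of the standard models of $A_{p_i-1}$. Let $\lambda_i$ be the projection of $-e_1$ to the span of the $i$-th model, and put $\gamma=\sum_i\lambda_i$. Then $|\gamma|^2=2$ by \eqref{6.5}. The blocks \eqref{6.4}, followed by $\gamma,\gamma$, form a connected dependent root tuple with the matrix $S=S(p_1,\dots,p_r)$. By \eqref{6.2},
\[
g_S=(t-1)^2\prod_{i=1}^r\frac{t^{p_i}-1}{t-1},\qquad\delta(S)=\sum_{i=1}^r\Bigl(1-\frac1{p_i}\Bigr)-2=0.
\]
So \eqref{1.1} holds on the orbit of $S$. The coefficient of $t^{n-1}$ in $g_S$ is $\tr(S^{-1}S^t)=r-2$. The four orbits are distinct, as $n=6,8,9,10$. Definition \ref{t3.3} and Theorem \ref{t3.4} (b) identify them.
\end{pf}

\begin{remarks}\label{t6.2}
(i) By \eqref{2.3}, \eqref{5.1} and Step 1, every $S\in T_n(\Z)$ with $S+S^t$ positive semidefinite and $\CDD(S)$ connected satisfies
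\[
\Var(\Sp(S))\geq\frac{\alpha_n-\alpha_1}{12}.
\]
So Theorem \ref{t1.1} describes the cases of equality in an inequality opposite to \eqref{1.1}. In \cite{BaH26} this is implicit in the outcome of the case analysis.

(ii) The normal form of Corollary \ref{t4.2} (a) is also used in \cite[Theorem 4.10]{BaH26} to reach the diagrams of \eqref{6.1}. There it is applied after the four cases have been singled out. Applying it at the start is what makes \eqref{6.3} available.

(iii) The use of Bessel's inequality is modelled on the treatment of a branch vertex in the classification of Dynkin diagrams \cite[Ch.~VI, \S4]{Bo68}. The number $2-\sum_i(1-1/p_i)$ is the Euler characteristic of a sphere with orbifold points of orders $p_1,\dots,p_r$. It appears in a variance formula of Ebeling and Takahashi \cite[section 3]{ET13}.
\end{remarks}

\end{document}
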